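\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bP}{\mathbb{P}}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}

\title[Unboundedness of canonical fibers]{Unboundedness of canonical fibers via two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of M.~Chen and Z.~Jiang: whenever $n\geq 3$ and $0<d<n$, a smooth projective $n$-fold of general type can be canonically fibred by $d$-folds of arbitrarily large geometric genus. Each example is obtained from the product of a double cover of an abelian variety with copies of one curve of genus $2$, by dividing by one or two involutions. The canonical map and the geometric genus of its fibers are then read off from the K\"unneth formula.
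\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field $k$ is algebraically closed of characteristic $0$. Let $X$ be a smooth projective $n$-fold of general type whose {\it geometric genus} $p_g(X)=h^0(X,K_X)$ is at least $2$, and let
$$\varphi_1\colon X\dashrightarrow \bP^{p_g(X)-1}$$
be its {\it canonical map}. After blowing up, $\varphi_1$ becomes a morphism, and its Stein factorization yields the {\it induced fibration} $f\colon X'\to\Gamma$. If the general fiber $F$ of $f$ has positive dimension, $X$ is said to be {\it canonically fibred} by the varieties $F$.

For surfaces, Beauville \cite{Bea} bounded both the genus of $F$ and the degree of a generically finite canonical map. For threefolds, Hacon \cite{Hac} showed that this degree is unbounded. The corresponding problem for the fibers is the following.

\begin{qu}\label{question}
Fix $n\geq 3$. Is $p_g(F)$ bounded as $X$ runs through the canonically fibred smooth projective $n$-folds of general type?
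\end{qu}

Chen and Jiang showed that the answer is negative for every possible dimension of $F$. The purpose of this note is to give a simpler proof of their result.

\begin{theo}[{\cite[Theorem 1.2]{CJ}}]\label{main}
Let $n\geq 3$, $0<d<n$ and $N>0$ be integers. Then some smooth projective $n$-fold of general type is canonically fibred by $d$-dimensional varieties $F$ with $p_g(F)>N$.
\end{theo}

The proof in \cite{CJ} consists of three constructions. The first treats $d=n-2$, using Beauville's double cover of a quintic surface with $20$ nodes. The other two, which cover all $d$, start from quotients of products built on simple principally polarized abelian varieties and then pass to \'etale covers of growing degree. There the growth of $p_g(F)$ is deduced from non-vanishing theorems of Chen, Debarre and Jiang \cite{CDJ}, which rest on generic vanishing theory. None of these ingredients is needed below: the fibers are explicit, and $p_g(F)$ is found by counting invariant forms.

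Theorem \ref{main} follows from Example \ref{E1} when $d\leq n-2$ and from Example \ref{E2} when $d=n-1$. Example \ref{E1} uses the idea of \cite[Example 2.1]{CJ}, which pairs a double cover of an abelian variety with an involution acting trivially on canonical forms; we replace Beauville's surface by a product of curves. The main point of this note is that one further involution turns the canonical map into a pencil without changing $p_g(F)$. The device of producing canonical pencils by twisting with a hyperelliptic involution goes back to Beauville \cite{Bea}; see also Cai--Viehweg \cite[\S 3]{CV}, and Chen--Cui \cite[\S 5]{CC} for related double covers of products.

Below, $X_{n,d}$ stands for our smooth example of dimension $n$ with $d$-dimensional canonical fibers. Automorphisms act on differential forms by pull-back.

\section{\bf Construction of examples}

Fix $N>0$. Both examples are made from the same two pieces.

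\medskip
{\bf The curve $C$.} Let $C$ be the smooth projective curve of genus $2$ given by $y^2=x^6+1$. It has the commuting involutions
$$h(x,y)=(x,-y),\qquad \sigma(x,y)=(-x,y).$$
The space $V:=H^0(C,K_C)$ is the direct sum of the lines $V^+=\langle x\,dx/y\rangle$ and $V^-=\langle dx/y\rangle$. Thus $h$ acts on $V$ as $-1$, and $\sigma$ acts on $V^\pm$ as $\pm1$. The canonical map of $C$ is the quotient map $x\colon C\to C/\langle h\rangle=\bP^1$.

\medskip
{\bf The variety $Y$.} Let $A$ be any abelian variety of positive dimension, and let $L$ be a very ample line bundle on $A$ with $h^0(L)\geq N$. Let $\rho\colon Y\to A$ be the double cover defined by $L$ and a smooth member of $|2L|$, and let $\tau$ be its involution. Then $Y$ is smooth and connected, $\omega_Y\cong\rho^*L$ is ample, and $\rho_*\omega_Y=\omega_A\oplus(\omega_A\otimes L)$, the first summand being the $\tau$-invariant one. Hence
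$$H^0(Y,K_Y)=W^+\oplus W^-,\qquad \dim W^+=1,\qquad \dim W^-=h^0(L),$$
where $\tau$ acts on $W^\pm$ as $\pm1$.

\medskip
We also need a well-known special case of the Reid--Tai criterion (cf.\ \cite[\S 3]{Reid}), whose proof we include.

\begin{lemm}\label{quot}
Let $Z$ be a smooth projective variety of general type. Let $G\subset\Aut(Z)$ be a finite group all of whose nontrivial elements are involutions with fixed locus of codimension at least $2$. Then a projective resolution $X$ of $Z/G$ is of general type, and pull-back gives
$$H^0(X,mK_X)=H^0(Z,mK_Z)^G\qquad\text{for all } m\geq1.$$
\end{lemm}

\begin{proof}
Let $Z'$ be the normalization of $X$ in $k(Z)$. It comes with a quotient map $q\colon Z'\to Z'/G=X$ and a $G$-equivariant birational morphism $\mu\colon Z'\to Z$. The relation $q^*\eta=\mu^*\omega$ matches the rational $m$-canonical forms $\eta$ on $X$ with the $G$-invariant ones $\omega$ on $Z$. If $\eta$ is regular, so is $\omega$, because $Z\dashrightarrow X$ is defined in codimension one.

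Conversely, let $\omega\neq0$ be regular. Take a prime divisor $E\subset X$ and a prime divisor $D\subset Z'$ over it, with ramification index $e$. Then
$$e\cdot\ord_E(\eta)=\ord_D(\mu^*\omega)-m(e-1).$$
The inertia group of $D$ is cyclic of order $e$, so $e\leq 2$. If $e=2$, an involution in $G$ fixes $D$ pointwise, so $\mu(D)$ has codimension at least $2$. The Jacobian of $\mu$ then vanishes along $D$, which gives $\ord_D(\mu^*\omega)\geq m$. For both values of $e$ we get $\ord_E(\eta)\geq0$, so $\eta$ is regular.

Finally, the canonical ring of $Z$ is integral over its ring of invariants, which is the canonical ring of $X$. The two rings have the same transcendence degree, so $X$ is of general type.
\end{proof}

For a product of involutions on a product of varieties, the condition on the fixed locus holds as soon as the action is nontrivial on at least two factors.

\begin{exam}\label{E1}{\bf The varieties $X_{n,d}$ for $d\leq n-2$.}
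Take $\dim Y=d$ and put $r=n-d\geq2$. Let $\iota$ be the involution of $C^r$ which is $h$ on the first two factors and the identity on the others. Let $X=X_{n,d}$ be a projective resolution of
$$(Y\times C^r)/\langle\tau\times\iota\rangle .$$
By Lemma \ref{quot}, $X$ is of general type.

{\it Step 1: the canonical map.} The involution $\iota$ acts as $(-1)^2=1$ on $H^0(C^r,K_{C^r})=V^{\otimes r}$. So Lemma \ref{quot} and the K\"unneth formula give
\begin{equation}\label{e1}
H^0(X,K_X)=\big((W^+\oplus W^-)\otimes V^{\otimes r}\big)^{\tau\times\iota}=W^+\otimes V^{\otimes r}.
\end{equation}
Since $W^+$ is a line, the map defined by these forms on $Y\times C^r$ is the projection to $C^r$ followed by the canonical map $C^r\to(\bP^1)^r\subset\bP^{2^r-1}$, which is finite. Hence $\varphi_1$ is the projection
$$f\colon X\longrightarrow C^r/\langle\iota\rangle$$
followed by a finite morphism.

{\it Step 2: the fiber.} Over a general point of $C^r/\langle\iota\rangle$ there lie two copies of $Y$ in $Y\times C^r$, and $\tau\times\iota$ exchanges them. So the general fiber $F$ of $f$ is irreducible and birational to $Y$. Thus $f$ is the induced fibration, and $p_g(F)=p_g(Y)$.
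\end{exam}

{\em Therefore $X_{n,d}$ is canonically fibred by $d$-folds with $p_g(F)=1+h^0(L)>N$.}

\begin{exam}\label{E2}{\bf The variety $X_{n,n-1}$.}
Take $\dim Y=n-2\geq1$. On $Y\times C\times C$, the identity and the three involutions
$$\alpha=\tau\times h\times h,\qquad \beta=\tau\times\sigma\times\id,\qquad \alpha\beta=\id\times h\sigma\times h$$
form a group $G$ of order $4$. Let $X=X_{n,n-1}$ be a projective resolution of $(Y\times C\times C)/G$. Each of the three involutions is nontrivial on at least two factors, so Lemma \ref{quot} applies and $X$ is of general type.

{\it Step 1: the canonical map.} By \eqref{e1} with $r=2$, the $\alpha$-invariant canonical forms make up $W^+\otimes V\otimes V$. Taking $\beta$-invariants, we find
$$H^0(X,K_X)=W^+\otimes V^+\otimes V.$$
Since $W^+$ and $V^+$ are lines, $\varphi_1$ is the morphism
$$f\colon X\longrightarrow C/\langle h\rangle=\bP^1$$
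given by projection to the last factor.

{\it Step 2: the fiber.} Over a general point of $\bP^1$ there lie two copies of $Y\times C$ in $Y\times C\times C$. They are exchanged by $\alpha$, while $\beta$ acts on each of them as $\tau\times\sigma$. So the general fiber $F$ of $f$ is irreducible and is a resolution of $(Y\times C)/\langle\tau\times\sigma\rangle$. Thus $f$ is the induced fibration, and Lemma \ref{quot} gives
$$H^0(F,K_F)=(W^+\otimes V^+)\oplus(W^-\otimes V^-).$$
\end{exam}

{\em Therefore $X_{n,n-1}$ is canonically fibred by $(n-1)$-folds, again with $p_g(F)=1+h^0(L)>N$. This completes the proof of Theorem \ref{main}.}

\medskip
We end with two variants, which are not needed for the theorem.

\begin{rema}
In both examples the last factor $C$ may be replaced by a hyperelliptic curve of any genus $g\geq2$. Indeed, its involution $h$ still acts as $-1$ on $1$-forms, and its canonical map is the quotient by $h$ followed by an embedding. The fiber is birationally unchanged, while $p_g(X)$ becomes $2^{n-d-1}g$. So $p_g(F)$ remains unbounded, for every $d$, however large $p_g(X)$ is required to be.
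\end{rema}

\begin{rema}
Fixed points cannot be avoided when $n=3$, since Chen and Hacon \cite[Theorem 1.1]{CH} bounded $p_g(F)$ for Gorenstein minimal threefolds. They can be avoided when $n\geq4$. A classical Campedelli surface has ample canonical class, $p_g=0$ and fundamental group $(\mathbb{Z}/2\mathbb{Z})^3$ (see \cite[Chapter VII]{BHPV}). Let $B$ be a connected \'etale double cover of it, with involution $\epsilon$; covers of this kind are also used in \cite[\S 2]{CV}. Then $q(B)=0$ and $\chi(\mathcal{O}_B)=2$, so $H^0(B,K_B)$ is a line, on which $\epsilon$ acts as $-1$. For $\dim Y=n-3$, the free quotient
$$X=(Y\times B\times C)/\langle\tau\times\epsilon\times h\rangle$$
is smooth with $K_X$ ample, and $H^0(X,K_X)=W^+\otimes H^0(B,K_B)\otimes V$. Its canonical map is the projection to $C/\langle h\rangle$, whose general fiber $Y\times B$ has geometric genus $1+h^0(L)>N$. This gives a negative answer to \cite[Question 2.6(2)]{CJ}.
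\end{rema}

These examples do not settle the generically finite counterpart, which was also raised by Chen and Jiang.

\begin{qu}[{\cite[Question 2.6(1)]{CJ}}]
For fixed $n\geq4$, can a Gorenstein minimal $n$-fold of general type have a generically finite canonical map of arbitrarily large degree?
\end{qu}

\end{document}
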